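\documentclass[a4paper, 10pt, parskip=half, abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathtools, geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\defs}{\coloneqq}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\jp}[1]{\langle #1 \rangle}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\setkomafont{title}{\normalfont\Large}
\title{Global large-data solutions without vacuum to the one-dimensional Navier--Stokes--Korteweg system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Navier--Stokes--Korteweg system
\begin{align}\tag{$\star$}
  \begin{cases}
    \rho_t + (\rho u)_y = 0, \\
    (\rho u)_t + (\rho u^2 + P(\rho))_y
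    = \mu (\rho^\alpha u_y)_y + \kappa \rho \big(\rho^\beta \rho_{yy} + \frac\beta2 \rho^{\beta-1} \rho_y^2\big)_y
  \end{cases}
\end{align}
governs the density $\rho$ and the velocity $u$ of a viscous capillary fluid.
For $0 \le \alpha \le 1$, $\beta \ge 2\alpha - 2$ and arbitrary $\mu, \kappa > 0$,
we prove that all periodic data with finite energy and positive density
launch a unique global solution, which is smooth for positive times and never develops vacuum.
This covers constant viscosity and capillarity, where the Bresch--Desjardins entropy has no coercive dissipation,
and the viscous shallow water equations with surface tension, where that entropy is too weak to exclude vacuum.

The proof treats $(\star)$ as a fully cross-diffusive system.
Near vacuum, it turns into two diffusion equations coupled through fluxes of opposite sign,
and requiring the leading coupling terms to cancel singles out a new entropy.\\[2pt]
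\textbf{AMS Classification (2020):} 35Q35 (primary); 35B45, 35K59, 76D45, 76N10 (secondary)
\end{abstract}

\section{Introduction}
In Korteweg's theory of capillarity, the energy of a compressible fluid depends on the gradient of its density \cite{DS}.
For one-dimensional barotropic flow with viscosity $\mu \rho^\alpha$ and capillarity $\kappa \rho^\beta$, this leads to
\begin{align}\label{prob}\tag{P}
  \begin{cases}
    \rho_t + (\rho u)_y = 0 & \text{in $\T \times (0, \infty)$}, \\
    (\rho u)_t + (\rho u^2 + P(\rho))_y
    = \big(\mu \rho^\alpha u_y + \kappa \rho^{\beta+1} \rho_{yy} + \kappa \frac{\beta-1}{2} \rho^{\beta} \rho_y^2\big)_y
      & \text{in $\T \times (0, \infty)$}, \\
    \rho(\cdot, 0) = \rho_0, \ u(\cdot, 0) = u_0 & \text{in $\T$},
  \end{cases}
\end{align}
which is $(\star)$ in conservative form, posed on $\T \defs \R / \mathbb Z$.
Two choices of the exponents stand out.
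For $\alpha = \beta = 0$, \eqref{prob} is the standard diffuse interface model for a liquid and its vapor \cite{AMW}.
For $\alpha = 1$ and $\beta = 0$, it is the viscous shallow water system with surface tension \cite{BDL},
which also models free liquid sheets \cite{ED}.

The obstacle to global solvability is that the density might vanish in finite time.
For $\kappa = 0$ and the usual pressure laws, this has been ruled out by Kanel' for $\alpha = 0$ \cite{Ka},
by Mellet and Vasseur for $\alpha < \frac12$ \cite{MV} and by Haspot for $\frac12 < \alpha \le 1$ \cite{Ha18}.
Capillarity adds a third-order term which these arguments do not control.

\paragraph{Known results for capillary fluids.}
For constant coefficients, solutions are known to exist locally in time, and globally for small data \cite{HL, DD, Ha11}.
If $\beta \le -2$, the capillary energy by itself keeps the density away from zero.
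Apart from that, the large-data theory rests mainly on the entropy of Bresch and Desjardins \cite{BDL}.
Germain and LeFloch \cite{GL} showed that its dissipation is coercive in the strip
\begin{align}\label{eq:strip}
  2\alpha - 4 < \beta < 2\alpha - 1.
\end{align}
Even there, this entropy excludes vacuum only for $\alpha \le \frac12$;
see \cite{GL, CCDZ} for global existence results along these lines.
For larger $\alpha$ and in parts of the strip, weak solutions which may contain vacuum have been constructed in \cite{GL, ABS}.
On the line $\beta = 2\alpha - 3$, and if $\kappa$ is not too large,
suitable effective velocities diagonalize the system, and this has led to global strong solutions \cite{CH, BH}.
Finally, non-rupture of the pressureless sheet ($\alpha = 1$, $\beta = 0$, $P \equiv 0$) is addressed in \cite{FKT}.
Our proof covers that case independently, but we claim no priority for it.

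To the best of our knowledge, two basic questions have remained open.
First, does \eqref{prob} have global solutions for large data if the coefficients are constant
or, more generally, if $\beta > 2\alpha - 1$?
Second, can vacuum form if $\alpha > \frac12$ and $\beta > 2\alpha - 3$, for instance in the shallow water system?
We settle both for $0 \le \alpha \le 1$ and $\beta \ge 2\alpha - 2$.

\paragraph{A fully cross-diffusive structure.}
In the mass coordinate $x$, the velocity and a weighted density gradient $\zeta$ satisfy
\begin{align*}
  \zeta_t = -(S u_x)_x, \qquad u_t = (D u_x + S \zeta_x)_x - P_x
\end{align*}
with positive functions $D$ and $S$ of $\rho$.
This is the sign pattern of the pursuit--evasion systems studied by Tao and Winkler \cite{TW} and by Fuest \cite{Fu},
and our argument resembles that of \cite{Fu} in outline.
There, the entropy densities are determined by the requirement that the cross-diffusive terms cancel.
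The remaining terms are then estimated, and interpolation between entropy and dissipation produces space-time bounds.
The fourth-order regularization of \cite{TW, Fu} will not be needed.

In the variables $\zeta$ and $u$, cancellation only reproduces the physical energy.
To get more, we use that $S^2 / D^2$ is a multiple of $\rho^\delta$, where
\begin{align*}
  \delta \defs \beta + 3 - 2\alpha.
\end{align*}
If $\delta > 0$, the diffusion matrix therefore has real eigenvalues $\lambda \ll \Lambda$ near vacuum, however large $\kappa$ is.
The corresponding effective velocities $w$ and $z$ solve
\begin{align}\label{eq:intro:wz}
  w_t = \big(\lambda w_x + s (w-z)^2 - P\big)_x, \qquad
  z_t = \big(\Lambda z_x - s (w-z)^2 - P\big)_x
\end{align}
with a certain function $s$ of $\rho$.
Such velocities are well known for $\delta = 0$ \cite{Ju, CH, BH}, in which case $s$ vanishes.
For $\delta > 0$, the coupling in the first equation is as strong as the diffusion.

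\paragraph{The entropy-like identity.}
To explain the choice of the entropy, let us neglect $z$ and $P$ and keep only the leading power of $\rho$ in each coefficient.
With $b = s / \lambda$, one then finds that for $r > 1$,
\begin{align}\label{eq:intro:entropy}
  \frac1{r(r-1)} \ddt \int |w|^r + \int \lambda |w|^{r-2} (w_x + b w^2)^2
  = \frac{r-p}{r+1} \int \lambda b^2 |w|^{r+2},
  \qquad \text{where } p \defs 1 + \frac2\delta.
\end{align}
The choice $r = 2$ corresponds to the Bresch--Desjardins entropy, and $2 < p$ is precisely the upper bound in \eqref{eq:strip}.
We choose $r = p$ instead, so that the right-hand side vanishes whatever the size of $\delta$.

As this exponent is critical, \eqref{eq:intro:entropy} leaves no room for the neglected terms.
We create room by perturbing the total derivative used to complete the square, as in improved Hardy inequalities.
(For the systematic use of total derivatives in entropy computations, see \cite{JM}.)
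The rigorous counterpart of \eqref{eq:intro:entropy} is Lemma~\ref{lm:entropy}.

\paragraph{From the entropy to a lower bound for the density.}
If $\alpha \le 1$, interpolating between the new entropy and its dissipation shows that $\|\rho^\delta w^2\|_{L^\infty}$ is integrable in time.
This quantity controls the growth of all higher Lebesgue norms.
Tracking constants in the manner of Yudovich \cite{Yu}, we arrive at $\|\rho_x\|_{L^r} \le C r$ for all $r \ge 2$.
Thus $\rho$ is log-Lipschitz in the mass coordinate, and a zero of $\rho$ would force the fluid to occupy infinite volume.
Excluding vacuum through bounds for an effective velocity is an idea which, for $\kappa = 0$, also underlies \cite{Ha18}.

\paragraph{Main results.}
We suppose that
\begin{align}\label{eq:params}
  \mu, \kappa > 0, \qquad 0 \le \alpha \le 1, \qquad \beta \ge 2\alpha - 2
\end{align}
and that the pressure satisfies
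\begin{align}\label{eq:pressure}
  P \in C^\infty((0, \infty)), \qquad \sup_{(0, 1)} |P'| < \infty, \qquad \inf_{(0, \infty)} P > -\infty.
\end{align}
This admits $P \equiv 0$, the laws $P(\rho) = \rho^\gamma$ with $\gamma \ge 1$,
and the nonmonotone polynomial laws used to model phase transitions.

\begin{theorem}\label{th:main}
  Assume \eqref{eq:params} and \eqref{eq:pressure}, let $\rho_0 \in H^1(\T)$ be positive and let $u_0 \in L^2(\T)$.
  Then \eqref{prob} has exactly one distributional solution with
  \begin{align}\label{eq:class}
    \begin{cases}
      \rho \in C^0([0, \infty); H^1(\T)) \cap L_{\loc}^2([0, \infty); H^2(\T)), \\
      u \in C^0([0, \infty); L^2(\T)) \cap L_{\loc}^2([0, \infty); H^1(\T))
    \end{cases}
  \end{align}
  and $\rho > 0$ in $\T \times [0, \infty)$.
  Moreover, $\rho, u \in C^\infty(\T \times (0, \infty))$.
\end{theorem}

There is no restriction on the size of the data or on the ratio of $\kappa$ and $\mu^2$, and no upper bound for $\beta$.
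We do not treat the cases $\alpha > 1$ or $\beta < 2\alpha - 2$,
and we do not claim that the lower bound for $\rho$ is uniform in time.

\paragraph{Structure of the paper.}
Section~\ref{sec:local} provides local solutions and shows that they stay regular wherever the density stays positive.
In Section~\ref{sec:entropy}, we suppose that vacuum forms and establish the entropy-like inequality near a vacuum point.
The resulting bounds are improved in Section~\ref{sec:lr} and lead to a contradiction in Section~\ref{sec:proof}.

\paragraph{Notation.}
We assume the hypotheses of Theorem~\ref{th:main} throughout, so that $\delta \ge 1$ and $p = 1 + \frac2\delta \in (1, 3]$.
After adding a constant to $P$, we have $|P(\rho)| \le C \rho$ for $\rho \le 1$.
We set $\jp{\tau} \defs (1 + \tau^2)^{1/2}$ and omit the argument of functions of $\rho$.
The letters $c$ and $C$ denote positive constants which may change from line to line.
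They may depend on the solution under consideration, but never on $x$ or $t$.
We write $f \asymp g$ if $c g \le f \le C g$.

\section{Local solutions and regularity away from vacuum}\label{sec:local}
By Galilean invariance, we may assume $\int_\T \rho_0 u_0 = 0$.
We put $M \defs \int_\T \rho_0$ and pass to the mass coordinate $x \in \T_M \defs \R / M \mathbb Z$,
defined by $\mathrm dx = \rho \,\mathrm dy - \rho u \,\mathrm dt$.
As long as $\rho$ is positive, this standard change of variables is invertible and preserves the class \eqref{eq:class}.
We keep the names of the unknowns and set
\begin{align*}
  v \defs \frac1\rho, \qquad
  D \defs \mu \rho^{\alpha+1}, \qquad
  S \defs \sqrt\kappa \, \rho^{\frac{\beta+5}{2}}, \qquad
  \xi \defs \frac{2 \sqrt\kappa}{\beta+3} \rho^{\frac{\beta+3}{2}}.
\end{align*}
Since $\partial_y = \rho \partial_x$, the capillary stress in \eqref{prob} equals
$\kappa \rho^{\beta+3} \rho_{xx} + \kappa \frac{\beta+1}{2} \rho^{\beta+2} \rho_x^2 = S \xi_{xx}$.
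Hence \eqref{prob} becomes
\begin{align}\label{eq:lagrange}
  v_t = u_x, \qquad u_t = (D u_x + S \xi_{xx} - P)_x,
\end{align}
and we have $\int_{\T_M} v = 1$ and $\int_{\T_M} u = 0$ at all times.
We write $u = \psi_x$ and note that $\frac{\mathrm d\xi}{\mathrm dv} = -S$.
After adding a function of time to $\psi$, \eqref{eq:lagrange} is equivalent to
\begin{align}\label{eq:system}
  U_t = \mathbb A U_{xx} + F,
  \qquad \text{where} \quad
  U \defs \begin{pmatrix} \xi \\ \psi \end{pmatrix}, \quad
  \mathbb A \defs \begin{pmatrix} 0 & -S \\ S & D \end{pmatrix}, \quad
  F \defs \begin{pmatrix} 0 \\ -P \end{pmatrix}.
\end{align}
Here $\mathbb A$ and $F$ are smooth functions of $U \in \mc O \defs (0, \infty) \times \R$.
As its trace and determinant are positive, $\mathbb A$ is positively stable; that is, its eigenvalues have positive real part.

We use two standard results on systems of this form.
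\begin{enumerate}
  \item[(L1)] (Maximal regularity, \cite[Chapters~5 and~6]{PS}.)
    Let $\mathbb A$ and $F$ be smooth functions of $U \in \mc O$ with $\mathbb A$ positively stable.
    For each datum in $H^1(\T_M; \mc O)$, there is a unique maximal $\mc O$-valued solution
    $U \in H_{\loc}^1([0, T); L^2) \cap L_{\loc}^2([0, T); H^2) \subset C^0([0, T); H^1)$.
    If $T < \infty$, then $U(\cdot, t)$ has no limit in $H^1(\T_M; \mc O)$ as $t \nearrow T$.
  \item[(L2)] (Interior Schauder estimates, \cite{Ei}, \cite[Chapter~VII]{LSU}.)
    Let $\ell > 0$ be noninteger and let $\mathbb A$ and $F$ be functions of $(x, t)$ with finite $C^{\ell, \ell/2}$ norm
    on a rectangle $J \times (t_1, t_2)$, where $\mathbb A$ takes values in a compact set of positively stable matrices.
    Then every bounded strong solution has finite $C^{\ell+2, \ell/2+1}$ norm on $J' \times (t_1', t_2)$
    whenever $J' \Subset J$ and $t_1' \in (t_1, t_2)$.
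\end{enumerate}

\begin{lemma}\label{lm:local}
  The system \eqref{eq:system}, with the data induced by $(\rho_0, u_0)$, has a unique maximal solution as in (L1).
  It is smooth in $\T_M \times (0, T)$.
\end{lemma}
\begin{proof}
  Only smoothness has to be shown.
  By the inequality $\|f\|_{L^\infty}^2 \le C \|f\|_{L^2} \|f\|_{H^1}$, we have
  \begin{align}\label{eq:embed}
    L^\infty((0, \tau); H^1) \cap H^1((0, \tau); L^2) \hookrightarrow C^{\frac12, \frac14}(\T_M \times [0, \tau])
    \qquad \text{for $\tau \in (0, \infty)$}.
  \end{align}
  Thus $\mathbb A(U)$ and $F(U)$ are locally H\"older continuous, and we may apply (L2) repeatedly.
\end{proof}

We fix this solution and \emph{suppose from now on, for the sake of contradiction, that $T < \infty$}.
A first cancellation of the cross-diffusive terms gives the energy bounds.

\begin{lemma}\label{lm:energy}
  With $\mc D_0(t) \defs \int_{\T_M} D u_x^2$, we have
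  \begin{align}\label{eq:energy}
    \sup_{t \in (0, T)} \int_{\T_M} (u^2 + \xi_x^2) + \int_0^T \mc D_0 < \infty.
  \end{align}
  Moreover, $\psi$ is bounded and $\xi$ extends to an element of $C^{\frac12, \frac14}(\T_M \times [0, T])$.
  In particular, $\rho$ extends continuously to $t = T$, and
  \begin{align}\label{eq:volume}
    \int_{\T_M} \frac{\mathrm dx}{\rho(x, T)} \le 1.
  \end{align}
\end{lemma}
\begin{proof}
  Let $e(v) \defs -\int_1^v P(\frac1\tau) \,\mathrm d\tau$, so that $e(v) \ge -C(1 + v)$ by \eqref{eq:pressure}.
  Testing \eqref{eq:system} with $-U_{xx}$ yields
  \begin{align*}
    \ddt \int_{\T_M} \Big( \frac{u^2}{2} + \frac{\xi_x^2}{2} + e(v) \Big) + \mc D_0
    = \int_{\T_M} S u_x \xi_{xx} - \int_{\T_M} S \xi_{xx} u_x = 0,
  \end{align*}
  and \eqref{eq:energy} follows because $\int_{\T_M} v = 1$.
  The latter identity also shows that $\rho(\cdot, t)$ attains the value $M$.
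  Hence $\xi$ and $\rho$ are bounded.
  Since $S^2 \le C D$ and $\xi_t = -S u_x$, we see that $\xi_t \in L^2(\T_M \times (0, T))$, so that \eqref{eq:embed} applies to $\xi$ with $\tau = T$.
  Fatou's lemma then gives \eqref{eq:volume}.
  Finally, $S_x = \frac{\beta+5}{2} \rho \xi_x$, and therefore
  \begin{align*}
    \ddt \int_{\T_M} \psi = \int_{\T_M} \Big( D u_x - \frac{\beta+5}{2} \rho \xi_x^2 - P \Big)
  \end{align*}
  is integrable over $(0, T)$. Together with \eqref{eq:energy}, this bounds $\psi$.
\end{proof}

Consequently, singularities are confined to the vacuum set.

\begin{lemma}\label{lm:regular}
  If $\rho(x_*, T) > 0$, then $\rho$, $v$, $u$ and all their derivatives are bounded near $(x_*, T)$.
  Moreover, there is $x_0 \in \T_M$ with $\rho(x_0, T) = 0$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lm:energy}, on some rectangle $J \times (t_1, T)$ with $J$ an open interval containing $x_*$,
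  the function $\rho$ is bounded away from zero, $\mathbb A$ and $F$ are H\"older continuous and $U$ is bounded.
  Repeated use of (L2) gives the first claim.
  If $\rho(\cdot, T)$ were positive everywhere, $U(\cdot, t)$ would thus converge in $H^1(\T_M; \mc O)$ as $t \nearrow T$,
  contrary to (L1).
\end{proof}

\section{An entropy-like inequality near vacuum}\label{sec:entropy}
In this section, we derive \eqref{eq:intro:wz} near $(x_0, T)$, turn \eqref{eq:intro:entropy} into a rigorous inequality
and estimate its right-hand side. We fix
\begin{align}\label{eq:sigma}
  \sigma \defs
  \begin{cases}
    \frac1{200}, & \delta \le 2, \\
    \min\{\frac1{200}, \frac{\delta-2}{20}\}, & \delta > 2,
  \end{cases}
  \qquad a \defs \delta - 9\sigma
  \qquad \text{and} \qquad \bar p \defs \max\{2, p\}.
\end{align}

\subsection{Preliminary observations}
For $\rho \in (0, 1]$ so small that $S^2 / D^2 = \kappa \mu^{-2} \rho^\delta \le \frac18$, we define $0 < \lambda < \Lambda$ by
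\begin{align*}
  \lambda + \Lambda = D, \qquad \lambda \Lambda = S^2
\end{align*}
and introduce the following further functions of $\rho$:
\begin{align*}
  k \defs \frac\lambda\Lambda, \qquad
  b \defs \frac\delta2 \cdot \frac{\rho}{\Lambda - \lambda}, \qquad
  s \defs \frac{\rho^2 k'}{2 (1-k)^2}, \qquad
  g \defs (1 + \rho^\sigma) s.
\end{align*}
For any function $f$ of $\rho$, we abbreviate $f^\sharp \defs \frac2\delta b \rho f'$.

\begin{lemma}\label{lm:coeff}
  In this range of $\rho$, we have $k \le \frac12$ and
  \begin{gather}
    k \asymp \rho^\delta, \qquad \Lambda \asymp \rho^{1+\alpha}, \qquad b \asymp \rho^{-\alpha}, \qquad
    s \asymp \lambda b \asymp \rho^{1+\delta}, \qquad s^\sharp \asymp g^\sharp \asymp \lambda b^2, \label{eq:orders} \\
    s = (1 + O(\rho^\delta)) \lambda b, \qquad \rho s' = (1 + \delta + O(\rho^\delta)) s, \label{eq:expansion} \\
    \lambda b^2 \le C \rho^\delta, \qquad \rho b \le C, \qquad \rho^2 \le C \Lambda, \qquad \rho^{2+\delta} \le C \lambda. \label{eq:alpha}
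  \end{gather}
\end{lemma}
\begin{proof}
  The identity $\frac{k}{(1+k)^2} = \kappa \mu^{-2} \rho^\delta$ gives $k \le \frac12$, $k \asymp \rho^\delta$
  and $\rho k' = \delta k \frac{1+k}{1-k}$. Therefore,
  \begin{align*}
    \lambda b = \frac\delta2 \cdot \frac{\rho k}{1-k}, \qquad
    s = \frac\delta2 \cdot \frac{\rho k (1+k)}{(1-k)^3}, \qquad
    \frac{\rho s'}{s} = 1 + \delta \, \frac{1 + 4k + k^2}{(1-k)^2}.
  \end{align*}
  As $\Lambda = \frac{D}{1+k}$, this implies \eqref{eq:orders} and \eqref{eq:expansion}.
  Each inequality in \eqref{eq:alpha} follows from \eqref{eq:orders} and $\alpha \le 1$.
\end{proof}

The next lemma contains the cancellation.
Owing to the choice of $p$, the quadratic form below is a perfect square to leading order.
The factor $1 + \rho^\sigma$ in $g$ makes it definite at the next order.

\begin{lemma}\label{lm:form}
  There are $\rho_* \in (0, 1)$ and $c_* > 0$ such that for all $\rho \in (0, \rho_*]$ and $X, Y \in \R$,
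  the functions above are defined,
  \begin{align}\label{eq:form}
    \mc Q(X, Y) \defs \lambda X^2 + (s + g) X Y + \frac{g^\sharp}{p+1} Y^2
    \ge c_* \lambda (X + b Y)^2 + c_* \rho^\sigma \lambda (X^2 + b^2 Y^2)
  \end{align}
  and
  \begin{align}\label{eq:small}
    \frac{(s+g)^2}{\Lambda} \le c_* \rho^\sigma \lambda b^2.
  \end{align}
\end{lemma}
\begin{proof}
  Since $p + 1 = \frac{2(1+\delta)}{\delta}$, \eqref{eq:expansion} shows that
  \begin{align*}
    s + g = \big(2 + \rho^\sigma + O(\rho^\delta)\big) \lambda b
    \qquad \text{and} \qquad
    \frac{g^\sharp}{p+1} = \Big(1 + \rho^\sigma + \frac{\sigma}{1+\delta} \rho^\sigma + O(\rho^\delta)\Big) \lambda b^2.
  \end{align*}
  With $Z \defs b Y$ and $W \defs X + Z$, we obtain
  \begin{align*}
    \frac{\mc Q(X, Y)}{\lambda} \ge W^2 + \rho^\sigma W Z + \frac{\sigma}{1+\delta} \rho^\sigma Z^2 - C \rho^\delta (W^2 + Z^2).
  \end{align*}
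  Here $|\rho^\sigma W Z| \le \frac14 W^2 + \rho^{2\sigma} Z^2$ and $\sigma < \delta$.
  For small $\rho$, the right-hand side is thus at least $\frac12 W^2 + \frac{\sigma}{2(1+\delta)} \rho^\sigma Z^2$.
  As $X^2 + Z^2 \le 2 W^2 + 3 Z^2$, this gives \eqref{eq:form} with $c_* \defs \frac{\sigma}{6(1+\delta)}$.
  The left-hand side of \eqref{eq:small} is at most $C k \lambda b^2$, so that \eqref{eq:small} also holds for small $\rho$.
\end{proof}

We now localize near the vacuum point and diagonalize the system there.

\begin{lemma}\label{lm:wz}
  There are $t_0 \in (0, T)$ and an interval $I = [x_1, x_2]$ with $x_1 < x_0 < x_2$ and $|I| \le 1$
  such that $\rho \le \rho_*$ in $I \times [t_0, T)$
  and such that $\rho$, $v$, $u$ and all their derivatives are bounded on $\partial I \times [t_0, T)$.
  In $I \times [t_0, T)$, the functions
  \begin{align*}
    w \defs u - \Lambda v_x, \qquad z \defs u - \lambda v_x \qquad \text{and} \qquad q \defs w - z
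  \end{align*}
  satisfy
  \begin{align}\label{eq:wz}
    w_t = (\lambda w_x + s q^2 - P)_x, \qquad z_t = (\Lambda z_x - s q^2 - P)_x.
  \end{align}
  Furthermore, for every $C^1$ function $f$ of $\rho$,
  \begin{align}\label{eq:chain}
    f_x = f^\sharp q, \qquad \text{and in particular} \qquad |\rho_x| + |P_x| \le C |q|.
  \end{align}
\end{lemma}
\begin{proof}
  By continuity, $\rho \le \rho_*$ near $(x_0, T)$.
  By \eqref{eq:volume}, $\rho(\cdot, T)$ is positive almost everywhere.
  We may thus pick $x_1$ and $x_2$ close to $x_0$ with $\rho(x_i, T) > 0$ and apply Lemma~\ref{lm:regular}.

  Denoting derivatives with respect to $v$ by a subscript, we have
  $S \xi_{xx} = -\lambda \Lambda v_{xx} - \frac12 (\lambda \Lambda)_v v_x^2$ and $(\Lambda v_x)_t = (\Lambda u_x)_x$.
  Hence \eqref{eq:lagrange} implies
  \begin{align*}
    w_t = \Big( \lambda u_x - \lambda \Lambda v_{xx} - \frac12 (\lambda \Lambda)_v v_x^2 - P \Big)_x
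        = \Big( \lambda w_x + \frac12 (\lambda \Lambda_v - \lambda_v \Lambda) v_x^2 - P \Big)_x.
  \end{align*}
  Since $\lambda \Lambda_v - \lambda_v \Lambda = \Lambda^2 \rho^2 k'$ and $q = -(\Lambda - \lambda) v_x$,
  this is the first equation in \eqref{eq:wz}.
  Exchanging $\lambda$ and $\Lambda$ in the last display gives the second one.
  Finally, $\rho_x = -\rho^2 v_x = \frac2\delta b \rho q$, which together with \eqref{eq:alpha} and \eqref{eq:pressure} yields \eqref{eq:chain}.
\end{proof}

From here on, $t$ ranges over $(t_0, T)$, and $\int$ and $\|\cdot\|_r$ stand for the integral over $I$ and the norm in $L^r(I)$.
We fix $L \ge 1$ such that $|w|, |z| \le L$ on $(I \times \{t_0\}) \cup (\partial I \times [t_0, T))$.
By Lemma~\ref{lm:wz}, all boundary terms arising from integration by parts are bounded in time.
Integrating from $x_1$ and using \eqref{eq:chain}, we also see that for fixed $\gamma \ge 0$, $r > 1$ and $f \in \{u, w, z, q\}$,
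\begin{align}\label{eq:sup}
  \big\| \rho^\gamma |f|^r \big\|_\infty \le C + C \int \rho^\gamma |f|^{r-1} |f_x| + C \int \rho^\gamma b |q| |f|^r.
\end{align}

\subsection{Deriving the inequality}
As $p$ may be smaller than $2$, we smooth the entropy density at the origin and set
\begin{align*}
  G(\tau) \defs \int_0^\tau \int_0^{\tau'} \jp{\tau''}^{p-2} \,\mathrm d\tau'' \,\mathrm d\tau'
  \qquad \text{for $\tau \in \R$}.
\end{align*}
Since $p > 1$, we have $1 + G(\tau) \asymp \jp{\tau}^p$ and $|G'(\tau)| \le C \jp{\tau}^{p-1}$.

\begin{lemma}\label{lm:entropy}
  Let
  \begin{alignat*}{2}
    \mc E &\defs \int G(w), \qquad &
    \mc D_1 &\defs \int \lambda \jp{w}^{p-2} (w_x + b q w)^2, \\
    B &\defs \|\rho^a z^2\|_\infty, \qquad &
    \mc D_2 &\defs \int \rho^\sigma \lambda \big( \jp{w}^{p-2} w_x^2 + b^2 \jp{w}^{p+2} \big).
  \end{alignat*}
  Then
  \begin{align}\label{eq:entropy}
    \mc E' + c (\mc D_1 + \mc D_2) \le C (1 + \mc E) + C (1 + B) \int \jp{z}^{\bar p}
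    \qquad \text{in $(t_0, T)$}.
  \end{align}
\end{lemma}
\begin{proof}
  Let $N(\tau) \defs \int_0^\tau G''(\tau') \tau'^2 \,\mathrm d\tau'$.
  The derivative of $(p+1) N(\tau) - G''(\tau) \tau^3$ equals $(p-2) G''(\tau) \tau^2 \jp{\tau}^{-2}$, whence
  \begin{align}\label{eq:N}
    |(p+1) N(\tau) - G''(\tau) \tau^3| \le C \jp{\tau}^{p-1} \qquad \text{for $\tau \in \R$}.
  \end{align}
  We test the first equation in \eqref{eq:wz} with $G'(w)$ and subtract the bounded quantity $\int (g N(w))_x$.
  By \eqref{eq:chain}, this results in
  \begin{align}\label{eq:test}
    \mc E' \le C - \int H + C \int \jp{w}^{p-1} |q|,
  \end{align}
  where, with $G''$ and $N$ evaluated at $w$,
  \begin{align*}
    H \defs \lambda G'' w_x^2 + G'' (s q^2 + g w^2) w_x + g^\sharp q N.
  \end{align*}
  The last integral in \eqref{eq:test} is at most $C (1 + \mc E) + C \int \jp{z}^{\bar p}$.

  Using $w - q = z$, we split $H = G'' \mc Q(w_x, q w) + R_1 + R_2$ with
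  \begin{align*}
    R_1 \defs G'' z (g w - s q) w_x
    \qquad \text{and} \qquad
    R_2 \defs \frac{g^\sharp q}{p+1} \big( (p+1) N - G'' w^3 + G'' w^2 z \big).
  \end{align*}
  Young's inequality, \eqref{eq:orders} and \eqref{eq:N} give
  \begin{align*}
    |R_1| &\le \frac{c_*}{2} \rho^\sigma \lambda G'' w_x^2
            + C \rho^{-\sigma} \lambda b^2 \big( \jp{w}^p \jp{z}^2 + \jp{w}^{p-2} \jp{z}^4 \big), \\
    |R_2| &\le C \lambda b^2 \big( \jp{w}^{p+1} \jp{z} + \jp{w}^p \jp{z}^2 \big).
  \end{align*}
  Moreover, $q^2 \ge \frac12 w^2 - z^2$ implies $G'' q^2 w^2 \ge \frac12 \jp{w}^{p+2} - \jp{w}^p \jp{z}^2$.
  Thus \eqref{eq:form} shows that
  \begin{align}\label{eq:H}
    H \ge c_* \lambda G'' (w_x + b q w)^2
        + \frac{c_*}{2} \rho^\sigma \lambda \big( G'' w_x^2 + b^2 \jp{w}^{p+2} \big)
        - C_1 \lambda b^2 R
  \end{align}
  for some $C_1 \ge c_*$, where
  \begin{align*}
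    R \defs \rho^{-\sigma} \sum_{j \in \{1, 2, 4\}} \jp{w}^{p+2-j} \jp{z}^j.
  \end{align*}

  Let $\eta \defs \frac{c_*}{12 C_1}$.
  At points where $\jp{z} \le \eta \rho^{2\sigma} \jp{w}$, we have $C_1 R \le \frac{c_*}{4} \rho^\sigma \jp{w}^{p+2}$,
  so that the last term in \eqref{eq:H} is absorbed.
  At all other points, $1 \le \jp{w} \le \eta^{-1} \rho^{-2\sigma} \jp{z}$.
  We use the upper bound if $p + 2 - j \ge 0$ and the lower bound otherwise.
  As $p + 2 - j \le 4$, this gives $R \le C \rho^{-9\sigma} \jp{z}^{\bar p + 2}$.
  By \eqref{eq:alpha}, at these points
  \begin{align*}
    \lambda b^2 R \le C \rho^a \jp{z}^{\bar p + 2} \le C (1 + B) \jp{z}^{\bar p}.
  \end{align*}
  Inserting \eqref{eq:H} into \eqref{eq:test} now yields \eqref{eq:entropy}.
\end{proof}

\subsection{Controlling the right-hand side of \eqref{eq:entropy}}
The right-hand side of \eqref{eq:entropy} involves $z$, the faster diffusing of the two velocities.
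We begin with a basic estimate for it.

\begin{lemma}\label{lm:z_lr}
  There is $C > 0$ such that for all $r \ge 2$,
  \begin{align}\label{eq:z_lr}
    \frac1r \ddt \int |z|^r + \frac{r-1}{2} \int \Lambda |z|^{r-2} z_x^2
    \le C r \int (1 + \rho^{2\delta} q^4) |z|^{r-2} + C L^r.
  \end{align}
\end{lemma}
\begin{proof}
  We test the second equation in \eqref{eq:wz} with $|z|^{r-2} z$.
  The boundary terms are at most $C L^{r-1}$,
  and Young's inequality leaves us with $\frac{r-1}{2} \int \Lambda^{-1} (s q^2 + P)^2 |z|^{r-2}$.
  By Lemma~\ref{lm:coeff}, $s^2 / \Lambda \le C k \lambda b^2 \le C \rho^{2\delta}$ and $P^2 / \Lambda \le C$.
\end{proof}

We now distinguish two cases.
If $\delta \le 2$, a local version of the Bresch--Desjardins estimate is available (compare \cite{GL}).

\begin{lemma}\label{lm:bd}
  Let $\delta \le 2$ and $\theta \defs \frac{1 + \delta + \sigma}{3}$.
  Then $\|q\|_2$ is bounded in $(t_0, T)$ and $h \defs \|\rho^\theta q\|_\infty$ belongs to $L^3((t_0, T))$.
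\end{lemma}
\begin{proof}
  We test \eqref{eq:wz} with $(w, z)$ and subtract the bounded quantity $\frac13 \int (g q^3)_x$. This gives
  \begin{align*}
    \frac12 \ddt \int (w^2 + z^2)
    + \int \Big( \lambda w_x^2 + \Lambda z_x^2 + (s + g) q^2 (w_x - z_x) + \frac{g^\sharp}{3} q^4 \Big)
    \le C + C \int (w^2 + z^2).
  \end{align*}
  Since $p + 1 \ge 3$ and $g^\sharp \ge 0$, Lemma~\ref{lm:form} shows that the integrand in parentheses is at least
  \begin{align*}
    \mc Q(w_x, q^2) + \frac\Lambda2 z_x^2 - \frac{(s+g)^2}{2\Lambda} q^4
    \ge \frac{c_*}{2} \rho^\sigma \lambda (w_x^2 + b^2 q^4) + \frac\Lambda2 z_x^2
    \ge c \rho^\sigma \lambda (q_x^2 + b^2 q^4).
  \end{align*}
  By Gr\"onwall's inequality, $\|q\|_2$ is bounded and $\int \rho^\sigma \lambda (q_x^2 + b^2 q^4)$ is integrable in time.
  As $\rho^{3\theta} \asymp \rho^\sigma \lambda b$, \eqref{eq:sup} and Young's inequality yield
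  $h^3 \le C + C \int \rho^\sigma \lambda (q_x^2 + b^2 q^4)$.
\end{proof}

Inserting this information into \eqref{eq:z_lr} settles the first case.

\begin{lemma}\label{lm:rhs_small}
  Let $\delta \le 2$. Then $\int \jp{z}^{\bar p}$ is bounded in $(t_0, T)$ and $B \in L^1((t_0, T))$.
\end{lemma}
\begin{proof}
  From $\delta \ge 1$ and $\sigma = \frac1{200}$, we infer $22\delta \ge 20 + 20\sigma$ and $17\delta \ge 16 + 193\sigma$.
  With $\theta$ as in Lemma~\ref{lm:bd}, these inequalities say that
  \begin{align}\label{eq:exponents}
    \frac{20}{7} \theta \le 2\delta \qquad \text{and} \qquad \frac47 (1 + \theta) \le a.
  \end{align}
  By the first one and Lemma~\ref{lm:bd},
  $\|\rho^{2\delta} q^4\|_{7/4} \le h^{20/7} \|q\|_2^{8/7} \le C (1 + h^3)$.
  Taking $r = \frac72$ in \eqref{eq:z_lr} and using H\"older's inequality, we obtain
  \begin{align*}
    \ddt \int |z|^{\frac72} + \int \Lambda |z|^{\frac32} z_x^2 \le C (1 + h^3) \Big( 1 + \int |z|^{\frac72} \Big).
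  \end{align*}
  Hence $\|z\|_{7/2}$ is bounded, which proves the first claim because $\bar p \le 3$,
  and $\int \Lambda |z|^{3/2} z_x^2$ is integrable in time.
  Next, \eqref{eq:sup} and \eqref{eq:alpha} show that
  \begin{align*}
    \big\| \rho^{1+\theta} |z|^{\frac72} \big\|_\infty
    \le C + C \int \sqrt\Lambda \, |z|^{\frac52} |z_x| + C h \int |z|^{\frac72}
    \le C + C \int \Lambda |z|^{\frac32} z_x^2 + C h.
  \end{align*}
  The right-hand side is integrable in time, and by \eqref{eq:exponents} the left-hand side is at least $B^{7/4}$.
\end{proof}

If $\delta > 2$, as for constant coefficients, Lemma~\ref{lm:bd} is not available.
In return, the weight $\rho^a$ is so small that $B$ can be absorbed by the dissipation.

\begin{lemma}\label{lm:rhs_large}
  Let $\delta > 2$. Then $\int \jp{z}^{\bar p}$ is bounded in $(t_0, T)$,
  and for each $\eta > 0$ there is $C_\eta > 0$ such that
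  \begin{align*}
    B \le \eta \mc D_2 + C_\eta (1 + \mc D_0) \qquad \text{in $(t_0, T)$}.
  \end{align*}
\end{lemma}
\begin{proof}
  Here $p < 2 = \bar p$. Since $|z - u| = \lambda |v_x| \le S |v_x| = |\xi_x|$, the first claim follows from \eqref{eq:energy}.

  Let $K \defs \|\rho^{\delta/2 + \sigma} w\|_\infty$.
  The definitions of $w$ and $z$ give
  \begin{align*}
    z = (1-k) u + k w \qquad \text{and} \qquad q = (1-k)(w - u).
  \end{align*}
  By \eqref{eq:sigma}, we have $a \ge 2$ and $a - 1 \ge \max\{\frac a2, \frac\delta2 + \sigma\}$.
  Thus \eqref{eq:sup}, \eqref{eq:alpha} and \eqref{eq:energy} imply
  \begin{align*}
    \|\rho^a u^2\|_\infty
    \le C + C \int \sqrt D \, |u| |u_x| + C \int \rho^{a-1} (|w| + |u|) u^2
    \le C \Big( 1 + \mc D_0^{\frac12} + K + \|\rho^a u^2\|_\infty^{\frac12} \Big).
  \end{align*}
  Absorbing the last term and noting that $k |w| \le C K$, we conclude
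  \begin{align}\label{eq:B_K}
    B \le C (1 + \mc D_0 + K^2).
  \end{align}
  On the other hand, $(p+1) \frac\delta2 = 1 + \delta$ and $\rho^{1+\delta} \asymp \lambda b$.
  By \eqref{eq:sup}, Young's inequality and \eqref{eq:alpha},
  \begin{align*}
    K^{p+1} \le \big\| \rho^{1+\delta+\sigma} |w|^{p+1} \big\|_\infty
    &\le C + C \int \rho^\sigma \lambda \big( b |w|^p |w_x| + b^2 |q| |w|^{p+1} \big) \\
    &\le C + C \mc D_2 + C \int \rho^\delta |z|^{p+2}.
  \end{align*}
  As $p < 2$ and $\|z\|_2 \le C$, the last integral is at most $C (1 + B)$.
  Hence \eqref{eq:B_K} turns into
  \begin{align*}
    B \le C (1 + \mc D_0) + C (1 + \mc D_2 + B)^{\frac{2}{p+1}},
  \end{align*}
  and since $\frac2{p+1} < 1$, Young's inequality completes the proof.
\end{proof}

In both cases we can now integrate \eqref{eq:entropy}.
A weighted interpolation of Gagliardo--Nirenberg type between $\mc E$ and $\mc D_1$ then gives the decisive space-time bound.

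\begin{lemma}\label{lm:A}
  The function $A \defs \|\rho^\delta (w^2 + z^2)\|_\infty$ belongs to $L^1((t_0, T))$.
\end{lemma}
\begin{proof}
  We combine \eqref{eq:entropy} with Lemma~\ref{lm:rhs_small} if $\delta \le 2$,
  and with Lemma~\ref{lm:rhs_large} for small $\eta$ if $\delta > 2$.
  Gr\"onwall's inequality and \eqref{eq:energy} show that $\mc E$ is bounded
  and that $\mc D_1$, $\mc D_2$ and $B$ are integrable over $(t_0, T)$.
  This takes care of $z$, because $\rho^\delta z^2 \le B$.

  By \eqref{eq:chain}, the function $\varphi \defs \rho^{\delta/2} w$ satisfies $\varphi_x = \rho^{\delta/2} (w_x + b q w)$.
  Moreover, $\rho^{p\delta} = \rho^{2+\delta} \le C \lambda$ by \eqref{eq:alpha}. Therefore,
  \begin{align*}
    \|\varphi\|_\infty^p
    \le C + p \int |\varphi|^{p-1} |\varphi_x|
    \le C + C \int \sqrt\lambda \, \jp{w}^{p-1} |w_x + b q w|
    \le C + C (1 + \mc E)^{\frac12} \mc D_1^{\frac12}.
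  \end{align*}
  It follows that $\|\varphi\|_\infty \in L^{2p}((t_0, T)) \subset L^2((t_0, T))$.
\end{proof}

\section{Bounds in $L^r$ with linear growth in $r$}\label{sec:lr}
With Lemma~\ref{lm:A} at hand, we can go beyond the exponent $p$.
It is essential that the coefficient of $\int |w|^r$ on the right-hand side below does not grow with $r$.

\begin{lemma}\label{lm:w_lr}
  There is $C > 0$ such that for all $r \ge 2$,
  \begin{align}\label{eq:w_lr}
    \frac1r \ddt \int |w|^r + \frac{r-1}{2} \int \lambda |w|^{r-2} w_x^2
    \le C (1 + A) \Big( \int |w|^r + r \int z^2 |w|^{r-2} \Big) + C L^r.
  \end{align}
\end{lemma}
\begin{proof}
  We test the first equation in \eqref{eq:wz} with $|w|^{r-2} w$, integrate by parts in all terms but the one containing $P$,
  and write $q^2 = w^2 - z (w + q)$.
  Lemma~\ref{lm:coeff} gives $s^\sharp + s^2 / \lambda \le C \rho^\delta$.
  Hence, by a further integration by parts,
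  \begin{align*}
    -(r-1) \int s |w|^r w_x \le \frac{r-1}{r+1} \int s^\sharp q w |w|^r + C L^{r+1} \le C A \int |w|^r + C L^r,
  \end{align*}
  while Young's inequality shows that
  \begin{align*}
    (r-1) \int s z (w + q) |w|^{r-2} w_x \le \frac{r-1}{2} \int \lambda |w|^{r-2} w_x^2 + C r A \int z^2 |w|^{r-2}.
  \end{align*}
  Finally, $|P_x| |w|^{r-1} \le C (|w|^r + z^2 |w|^{r-2})$ by \eqref{eq:chain}.
\end{proof}

We first apply this for fixed $r$ to improve the integrability of $A$.

\begin{lemma}\label{lm:A2}
  We have $A \in L^2((t_0, T))$.
\end{lemma}
\begin{proof}
  Fix $r \in \{4, 5\}$.
  Since $\rho^{2\delta} q^4 \le 4 A (w^2 + z^2)$, adding \eqref{eq:z_lr} and \eqref{eq:w_lr} leads to
  \begin{align*}
    \ddt \int (|w|^r + |z|^r) + \int \lambda \big( |w|^{r-2} w_x^2 + |z|^{r-2} z_x^2 \big)
    \le C (1 + A) \Big( 1 + \int (|w|^r + |z|^r) \Big).
  \end{align*}
  By Lemma~\ref{lm:A}, $\|w\|_5$ and $\|z\|_5$ are bounded and $\int \lambda (w^2 w_x^2 + z^2 z_x^2)$ is integrable in time.
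  As $\delta \ge 1$, \eqref{eq:alpha} implies $\rho^{2\delta} \le C \sqrt\lambda$ and $\rho^{2\delta} b \le C$.
  Thus \eqref{eq:sup} gives
  \begin{align*}
    A^2 \le 2 \|\rho^{2\delta} w^4\|_\infty + 2 \|\rho^{2\delta} z^4\|_\infty
    \le C + C \int \lambda (w^2 w_x^2 + z^2 z_x^2) + C \int (|w|^5 + |z|^5),
  \end{align*}
  which proves the claim.
\end{proof}

This decouples the estimate for $z$ from the one for $w$, so that we can track the dependence on $r$.

\begin{lemma}\label{lm:growth}
  There is $C > 0$ such that $\|\rho_x(\cdot, t)\|_r \le C r$ for all $r \ge 2$ and $t \in (t_0, T)$.
\end{lemma}
\begin{proof}
  All constants in this proof are independent of $r$. We set
  \begin{align*}
    Y_z \defs \Big( L^r + \int |z|^r \Big)^{\frac2r}
    \qquad \text{and} \qquad
    Y_w \defs \Big( L^r + \int |w|^r \Big)^{\frac2r},
  \end{align*}
  both of which are at most $2 L^2$ at time $t_0$.
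  As $|I| \le 1$, H\"older's inequality gives $\int |z|^{r-2} \le Y_z^{r/2-1}$ and $\int z^2 |w|^{r-2} \le Y_z Y_w^{r/2-1}$.
  Also, $L^r \le L^2 Y_z^{r/2-1}$ and $\rho^{2\delta} q^4 \le 4 A^2$.
  Hence \eqref{eq:z_lr} implies $Y_z' \le C r (1 + A^2)$, and Lemma~\ref{lm:A2} shows that $Y_z \le C r$.
  In the same way, \eqref{eq:w_lr} yields
  \begin{align*}
    Y_w' \le C (1 + A) (Y_w + r Y_z) \le C (1 + A) (Y_w + r^2),
  \end{align*}
  so that $Y_w \le C r^2$ by Gr\"onwall's inequality.
  Consequently, $\|q\|_r \le C r$, and the claim follows from \eqref{eq:chain}.
\end{proof}

\section{Absence of vacuum: proof of Theorem~\ref{th:main}}\label{sec:proof}
The growth rate in Lemma~\ref{lm:growth} is incompatible with a zero of the density.

\begin{lemma}\label{lm:global}
  The solution given by Lemma~\ref{lm:local} is global.
\end{lemma}
\begin{proof}
  If $T < \infty$, all of the above applies.
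  Let $x \in I$ be such that $d \defs |x - x_0| \in (0, \mathrm e^{-2})$.
  By H\"older's inequality and Lemma~\ref{lm:growth} with $r \defs \ln \frac1d$,
  \begin{align*}
    |\rho(x, t) - \rho(x_0, t)| \le C r d^{1 - \frac1r} = C \mathrm e \, d \ln \frac1d
    \qquad \text{for all $t \in (t_0, T)$}.
  \end{align*}
  Letting $t \nearrow T$ and recalling that $\rho(x_0, T) = 0$, we find that
  $\rho(x, T) \le C |x - x_0| \ln \frac1{|x - x_0|}$ near $x_0$.
  Then $\frac1{\rho(\cdot, T)}$ is not integrable, which contradicts \eqref{eq:volume}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  By Lemma~\ref{lm:local} and Lemma~\ref{lm:global},
  \eqref{eq:system} has a global solution with positive density which is smooth for $t > 0$.
  Returning to the Eulerian coordinate through $\mathrm dy = v \,\mathrm dx + u \,\mathrm dt$,
  we obtain a solution of \eqref{prob} with the stated properties.

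  Conversely, any solution in the class \eqref{eq:class} with positive density gives a solution of \eqref{eq:lagrange}.
  If $\psi_0$ is a fixed primitive of its initial velocity and $\psi \defs \psi_0 + \int_0^t (D u_x + S \xi_{xx} - P)$,
  then $\psi_x = u$ and $(\xi, \psi)$ solves \eqref{eq:system} in the class of (L1).
  This proves uniqueness.
\end{proof}

\end{document}
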